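\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Universal amplitude of the conductivity of evolving percolation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Percolation networks whose bonds narrow gradually before they close are used to describe precipitation and clogging in porous media. If the conductance of a bond is its mass raised to a power $\tau$, the effective conductivity is expected to vanish at the threshold $p_c$ with an exponent that depends on $\tau$. Earlier work has concentrated on this exponent. We determine the asymptotic form of the conductivity itself. On the square lattice, and for every $\tau>16/9$, the conductivity of the precipitation model of Berg and Sahimi, divided by $(p-p_c)^\tau$, converges to a positive amplitude $A(\tau)$. The range includes fluid flow, $\tau=2$. The amplitude is universal: measured in units of the critical conductance, it is the same for a broad class of mass distributions. It is nondecreasing in $\tau$, tends to one for large $\tau$, and does not exceed its effective-medium value, so that $A(2)\le 4/\pi^2$. The derivation is analytical and uses the recently established scaling limit of critical bond percolation.
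\end{abstract}

\maketitle

\section{Introduction}

Random conductance networks near the percolation threshold $p_c$ are a standard description of transport in porous and composite materials \cite{kirkpatrick,stauffer}. When the bonds that are present have comparable conductances, the effective conductivity $\sigma_e$ vanishes as $(p-p_c)^t$, with $t\simeq1.3$ in two dimensions. A pore space that is being filled by a precipitate is different. Each pore passes through arbitrarily small conductances before it closes, and the narrowest pores may control the transport. The same happens in continuum percolation \cite{feng}.

Berg and Sahimi \cite{berg} modeled this process on the square lattice. All bonds lose mass at the same rate, and the conductance of a bond is its mass to the power $\tau$, where $\tau=1$ describes electrical conduction and $\tau=2$ fluid flow. They obtained the bound $t_s\ge\max(t,\tau)$ for the exponent of the model, and estimated $t_s\simeq2.05$ for $\tau=2$. For static networks with the same kind of conductance distribution, the exponent $\max(t,\tau)$ was predicted by Straley \cite{straley} and by Machta \emph{et al.} \cite{machta}, and was derived in renormalized field theory by Stenull and Janssen \cite{stenull}. These results leave open whether the conductivity is asymptotic to a pure power and, if it is, what the prefactor depends on.

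This paper has two aims. The first is to prove that, for $\tau>16/9$, the conductivity of the precipitation model satisfies
\begin{equation}
\sigma_e^s(p)=[A(\tau)+o(1)]\,(p-p_c)^\tau ,\qquad p\downarrow p_c ,
\label{eq:intro}
\end{equation}
with a constant $A(\tau)>0$. In particular, $t_s=\tau$, with no logarithmic or oscillating factor. The second is to describe the amplitude $A(\tau)$. We show that it does not depend on the details of the mass distribution, and we bound it explicitly.

Section \ref{sec:models} defines the models and states the result. Section \ref{sec:tools} collects the facts about percolation on which the derivation rests, and Sec.~\ref{sec:results} contains the derivation. The result is compared with earlier work in Sec.~\ref{sec:discussion} and summarized in Sec.~\ref{sec:summary}.

\section{The models}
\label{sec:models}

Each bond $e$ of the square lattice carries an independent number $p(e)$, uniform in $[0,1]$. The threshold is $p_c=1/2$. In the precipitation model of Ref.~\cite{berg} the conductance is
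\begin{equation}
g_s^\tau(p,e)=(p-p(e))_+^\tau ,
\end{equation}
where $y_+=\max(y,0)$. In the static model $g_r^\tau$, a bond is present with probability $p$ and then has conductance $m^\tau$, where the mass $m$ has a distribution function $F$. We allow any $F$ with a density on an interval $[0,m_{\max}]$ that is bounded above and below by positive constants and is continuous at zero. This model can be generated from the same numbers by taking $m=F^{-1}(1-p(e)/p)$ for $p(e)\le p$.

We write $\epsilon=p-p_c>0$ and call $x_e=p(e)-p_c$ the \emph{label} of $e$. The \emph{critical conductance} $g_c$ is the conductance of a bond with label zero, i.e., the median conductance. For the precipitation model $g_c=\epsilon^\tau$. In units of $g_c$, both models take the form $g_e=f(x_e/\epsilon)$. Here $f(\lambda)=0$ for $\lambda\ge1$, while for $\lambda<1$
\begin{equation}
C_0^{-1}\le\frac{f(\lambda)}{(1-\lambda)^\tau}\le C_0,\qquad
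\lim_{\epsilon\to0}f(\lambda)=(1-\lambda)^\tau .
\label{eq:profile}
\end{equation}
The resistance of a bond is $r_e=1/g_e$.

For a rectangle $Q$, let $G(Q)$ be the conductance between its left and right sides, and let $R(Q)=1/G(Q)$. The effective conductivity $\sigma_e$ is the limit in probability of $G$ over large squares \cite{faggionato}. Our main result is the following.

\emph{For every $\tau>16/9$ there is a number $A(\tau)$ such that}
\begin{equation}
\lim_{p\downarrow p_c}\frac{\sigma_e(p)}{g_c(p)}=A(\tau)
\label{eq:main}
\end{equation}
\emph{for the model $g_s^\tau$ and for all the models $g_r^\tau$. The function $A$ is nondecreasing, $A(\tau)\to1$ as $\tau\to\infty$, and}
\begin{equation}
0<A(\tau)\le\Big(\frac{\tau}{\pi}\sin\frac{\pi}{\tau}\Big)^{\tau}.
\label{eq:bounds}
\end{equation}

\section{Percolation estimates}
\label{sec:tools}

Let $B(z,\rho)$ be the square with center $z$ and side $2\rho$. A dual path is a path of faces, and its labels are those of the bonds that it crosses. An arm is a path or dual path that crosses an annulus. At $p_c$, let $\pi_4(\rho,\rho')$ be the probability of four alternating open and dual arms between the radii $\rho$ and $\rho'$, and let $\pi_4(\rho)$ be that of four such arms from a bond to distance $\rho$. Let $\pi_3(\rho,\rho')$ be the probability of two disjoint open arms and one dual arm. The width of the critical window at scale $\rho$ is
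\begin{equation}
w(\rho)=\frac{1}{\rho^2\pi_4(\rho)} .
\end{equation}
The correlation length $\xi$ is the smallest integer with $w(\xi)\le\epsilon$. Since $\pi_4$ is nonincreasing, $w(\xi)/\epsilon\to1$. Throughout, $\epsilon$ is small, and $c$ and $C$ are positive constants that do not depend on it. Each fact below also holds with the lattice and its dual exchanged.

(P1) \emph{Scaling limit.} The cluster boundaries of critical bond percolation on the square lattice converge to the conformal loop ensemble CLE$_6$ \cite{openai}, as do those of site percolation on the triangular lattice \cite{camia}. The two models therefore have the same limit for crossing events. This includes the joint law of the connections between finitely many squares and boundary segments inside polygonal domains \cite{schramm,gps1,gps2}.

Cover the plane by a grid of squares of side $h\xi$. Call a bond $h$-\emph{important} if it has four alternating arms to the boundary of the square of side $3h\xi$ concentric with its own. Rescale lengths by $\xi$ and give each such bond the mass $w(\xi)$. On bounded sets, the resulting measure converges in law, jointly with the crossing events \cite[Theorem 1.1 and Sec.~4]{gps1}. This theorem was written for the triangular lattice. Its authors state that the proofs are lattice independent, and apply to the square lattice once the critical limit is known there \cite[Sec.~1.3]{gps3}. We use it in that form.

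(P2) \emph{Arm exponents.} Arm probabilities are multiplicative over scales up to constants \cite{kesten,nolin}. Six arms that are not all of one type occur with probability at most $C(\rho/\rho')^{2+c}$, by the five-arm exponent 2 and Reimer's inequality \cite{nolin,schramm}. For every $\eta>0$ and all $1\le\rho\le\rho'$,
\begin{gather}
c\,(\rho/\rho')^{5/4+\eta}\le\pi_4(\rho,\rho')\le C(\rho/\rho')^{5/4-\eta},\label{eq:four}\\
\pi_3(\rho,\rho')\le C(\rho/\rho')^{2/3-\eta}.\label{eq:three}
\end{gather}
In particular, $w(\rho)/w(\rho')\ge c(\rho'/\rho)^{3/4-\eta}$. The exponents are those of the triangular lattice \cite{smirnov}. The four-arm exponent is transferred to the square lattice in Ref.~\cite{openai}, and is uniform in the inner radius by (P1) and multiplicativity.

Odd numbers of arms are not treated in Ref.~\cite{openai}, so we add the argument for Eq.~\eqref{eq:three}. By multiplicativity it suffices to consider radii $n$ and $bn$, with $b$ large and fixed and $n\to\infty$. Cut the annulus along the dual arm, and take the two extreme open crossings, which are disjoint. Suppose that they come within $hn$ of each other between the radii $2n$ and $bn/2$. That place then has four open and two dual arms to a distance of order $n$. Summed over places, the probability is $O(h^c)$. Otherwise the thinner annulus has a dual arm and two open arms at mutual distance $hn$. Arms that are separated in this way carry over to the triangular lattice by (P1). Letting $h\to0$ gives Eq.~\eqref{eq:three}.

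(P3) \emph{Stability in the window.} Suppose that open arms may use labels up to $Dw(\rho')$ and dual arms may use labels down to $-Dw(\rho')$, the arms being disjoint and noncrossing. Then the probability of an arm event inside radius $\rho'$ is at most a constant, depending on $D$, times its critical value. This is Proposition 1.3 of Ref.~\cite{gps3}, which covers the square lattice.

(P4) \emph{Width of the window} \cite{kesten,nolin}. Consider an annulus of fixed shape and size $\rho$. Let $x^*$ be the smallest number such that the annulus contains a circuit around its center with labels at most $x^*$. As $D\to\infty$, the following events have probability tending to zero, uniformly in $\rho$: that $|x^*|\ge Dw(\rho)$; that $|x^*|\le w(\rho)/D$; and that a given square of side $\rho$ meets a cluster of bonds with labels at most $-Dw(\rho)$ and diameter above $\rho$.

\section{Results and discussion}
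\label{sec:results}

We first derive the upper bound in Eq.~\eqref{eq:bounds}. We then show that $\sigma_e$ can be read off from a sample whose size is a fixed multiple of $\xi$. In such a sample, the bonds with labels far below zero may be replaced by superconductors. What remains is a finite random network whose law converges as $p\downarrow p_c$.

\subsection{Upper bound from duality}
\label{sec:upper}

This subsection uses the original units, allows any $\tau>0$, and needs nothing from Sec.~\ref{sec:tools}. We show that, for $\epsilon\le1/16$,
\begin{equation}
\sigma_e^s(p)\le\bigg[\frac{\epsilon}{J(p/\sqrt\epsilon)}\bigg]^\tau,\qquad
J(z)=\int_0^z\frac{du}{1+u^\tau}.
\label{eq:upper}
\end{equation}

Let $\Phi(s)=\Ex[g/(g+s)]$, where $g$ is the conductance of a bond. Suppose that $s_0>0$ satisfies
\begin{equation}
\Phi(s)+\Phi(s_0^2/s)\le1\quad\text{for all }s>0 .
\label{eq:skew}
\end{equation}
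This says that replacing the law of $g$ by that of $s_0^2/g$ does not decrease any of the averages $\Ex[g/(g+s)]$.

Take the self-dual $(L+1)\times L$ rectangle. As a function of the conductance $g$ of a single bond, $G$ is nondecreasing and fractional linear. Hence $G/(G+s_0)=c_0+c_1g/(g+s)$, where $c_1\ge0$ and $s$ depend only on the other bonds. Changing the law of the bonds one at a time therefore does not decrease $\Ex[G/(G+s_0)]$. After all the changes, $G$ is distributed as $s_0^2/G$ was before, by planar duality \cite{dykhne}. Thus
\[
\Ex\frac{G}{G+s_0}\le\Ex\frac{s_0}{G+s_0}.
\]
Letting $L\to\infty$ gives $\sigma_e\le s_0$.

For the precipitation model, $\Phi(y^\tau)=p-yJ(p/y)$, and $yJ(p/y)$ increases with $y$. Let $J_\epsilon=J(p/\sqrt\epsilon)\ge1/2$ and $s_0=(\epsilon/J_\epsilon)^\tau$. Condition \eqref{eq:skew} then reads
\[
yJ(p/y)+y'J(p/y')\ge2\epsilon\quad\text{if}\quad yy'=(\epsilon/J_\epsilon)^2 .
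\]
If $y$ and $y'$ are both at most $\sqrt\epsilon$, the left side is at least $2\sqrt{yy'}J_\epsilon=2\epsilon$. Otherwise one of its terms is at least $\sqrt\epsilon J_\epsilon\ge2\epsilon$. This proves Eq.~\eqref{eq:upper}. For $\tau>1$ we have $J(\infty)=(\pi/\tau)/\sin(\pi/\tau)$, which gives the right side of Eq.~\eqref{eq:bounds}.

\subsection{Circuits of low resistance}
\label{sec:circuits}

A circuit can be deformed so that it has few bonds with labels near zero, without becoming much longer. The precise statement is as follows.

\emph{Let $a>16/9$, $2\le\rho'/\rho\le D$, and $|d|\le Dw(\rho')$. Whenever $B(z,\rho')\setminus B(z,\rho)$ contains a circuit around $z$ with labels at most $d$, one can choose such a circuit $\Gamma$ in $B(z,3\rho'/2)\setminus B(z,\rho)$ so that}
\begin{equation}
\Ex\sum_{e\in\Gamma}\Big(1+\frac{|x_e|}{w(\rho')}\Big)^{-a}\le C(a,D).
\label{eq:circuit}
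\end{equation}
The sum is zero when there is no circuit. The dual statement follows by reversing the sign of the labels.

Fix a small $\eta$ and a large ratio $b$. Set $\rho_k=\rho'b^{-k}$, $d_0=d$, and $d_k=-w(\rho_k)$ for $1\le k\le n$. Here $n$ is the last index for which $\rho_n$ exceeds a fixed large constant; if there is none, the claim is trivial. For large $b$ the $d_k$ decrease, and $|d|\le w(\rho_k)$ for $k\ge1$.

We construct increasing sets of faces $S_0,\dots,S_n$. To obtain $S_0$, take the faces of the inner square $B(z,\rho)$, add all faces joined to them by dual paths with labels above $d_0$, and fill in the holes. Given $S_{k-1}$, divide the faces outside it into components joined by labels above $d_k$. Add each component that has diameter at most $\rho_k$ and borders $S_{k-1}$ across a bond with label above $d_k$. Filling in the holes gives $S_k$. Each boundary $\partial S_k$ is a simple circuit, and we take $\Gamma=\partial S_n$. By induction on $k$, the following properties hold.

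(i) A bond of $\partial S_k$ either has label at most $d_k$ or belongs to $\partial S_{k-1}$. In particular, all labels on $\Gamma$ are at most $d$.

(ii) Each face of $S_k$ along $\partial S_k$ is joined to the inner square by a dual path in $S_k$ with labels above $d_k$.

(iii) From a bond of $\partial S_k$ with label above $d_k$, a dual path with labels above $d_k$ runs outside $S_{k-1}$ to distance $\rho_k/2$.

(iv) Every bond of $\Gamma$ is within $2\rho_{k+1}$ of $\partial S_k$.

Consider a bond $e\in\Gamma$ with $d_k<x_e\le d_{k-1}$, at distance $s$ from the inner square. By (i), it lies on $\partial S_{k-1}$ and on $\partial S_k$. The circuit $\partial S_{k-1}$ provides two open arms, and (ii) and (iii) provide a dual arm on each side. If $s\ge\rho_k$, then $e$ has four alternating arms to distance $\rho_k/2$. By (P3), the probability that $e$ has such a label and such arms is at most $Cw(\rho_k)\pi_4(\rho_k)=C\rho_k^{-2}$.

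In addition, for each $1\le j<k$ with $\rho_j\le s$, the annulus around $e$ with radii $3\rho_{j+1}$ and $\rho_j$ has three arms. Two run along $\Gamma$, and a dual one lies inside $S_j$, by (ii) and (iv). These events are independent of each other and of the previous one. The constant in (P3) does not depend on $b$ for them, so each has probability at most $b^{-2/3+2\eta}$ when $b$ is large.

If $s<\rho_k$, then $e$ has four arms to distance $s/2$ and three arms from $s$ to $\rho_k/2$. There are at most $C\rho'$ bonds at each distance $s$. The expected number of bonds of $\Gamma$ with labels in $(d_k,d_{k-1}]$ is therefore at most
\begin{multline*}
C\rho'\sum_{\rho_k\le s\le2\rho'}\rho_k^{-2}(\rho_k/s)^{2/3-2\eta}\\
+C\rho'\sum_{s<\rho_k}w(\rho_k)\pi_4(s)\pi_3(s,\rho_k)
\le C\Big(\frac{\rho'}{\rho_k}\Big)^{4/3+2\eta}.
\end{multline*}
The same bound, with $k=n$, holds for the bonds with labels at most $d_n$, since $\rho_n$ is bounded. Each bond counted at step $k$ contributes at most $C(\rho_k/\rho')^{a(3/4-\eta)}$ to Eq.~\eqref{eq:circuit}. As $3a/4>4/3$, the sum over $k$ is bounded for small $\eta$.

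\subsection{Self-averaging beyond the correlation length}
\label{sec:averaging}

From now on conductances are in units of $g_c$. In this subsection $f$ can be any finite nonnegative function such that, for some $a>16/9$,
\begin{equation}
\begin{aligned}
1/f(\lambda)&\le C_1(1+|\lambda|)^{-a}&&\text{for }\lambda\le1/2,\\
f(\lambda)&\le C_1(1+|\lambda|)^{-a}&&\text{for }\lambda\ge-1/2 .
\end{aligned}
\label{eq:class}
\end{equation}
This includes Eq.~\eqref{eq:profile} for $\tau>16/9$. We prove the following, with constants that depend only on $a$ and $C_1$.

\emph{We have $c\le\sigma_e\le C$. For every $\kappa>0$ there is an $M_0$ such that, if $M\ge M_0$ and the width $L_1$ and height $L_2$ of $Q$ lie in $[M\xi/2,2M\xi]$, then}
\begin{equation}
\Prob\big(|G(Q)L_1/L_2-\sigma_e|>\kappa\big)\le\kappa .
\label{eq:averaging}
\end{equation}

The energy of a function $u$ on the sites is $\En(u)=\sum g_e(\nabla u)^2$. The energy of a function $v$ on the faces is $\En^*(v)=\sum r_e(\nabla v)^2$, with $\infty\cdot0=0$. The gradient of $v$, rotated by a right angle, is a conserved current.

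We first construct approximate coordinates of bounded energy. Divide the lattice into blocks of side $\ell$, a large fixed multiple of $\xi$. Call a block with center $z$ good if $B(z,3\ell)\setminus B(z,\ell)$ contains a circuit around $z$ of total resistance at most $T$. Apply (P4), then Eq.~\eqref{eq:circuit} with $d=\epsilon/2$, and then Markov's inequality. For large $\ell/\xi$ and $T$, a block is good with probability as close to one as we wish.

The good blocks have a finite range of dependence. By the Peierls argument, each block $i$ is surrounded by a circuit of good blocks within a distance $n_i\ell$, where $n_i$ has an exponential tail. Take the faces enclosed by the circuits of these good blocks, and fill in the holes. The resulting set $S_i$ contains block $i$, and its boundary has resistance at most $Cn_i^2$.

For each face, let $Y=(Y_1,Y_2)$ be the center of the block with the largest $n_i$ among those whose $S_i$ contains the face. Ties and all other choices are decided at random, which preserves the symmetries of the block grid. If $Y$ changes across a bond, that bond lies on $\partial S_i$ for the higher-ranked of the two blocks, and the change is at most $Cn_i\ell$. Block $i$ thus accounts for an energy of at most $C\ell^2n_i^4$. The dual construction, based on the second line of Eq.~\eqref{eq:class}, gives a map $X=(X_1,X_2)$ on the sites.

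In the rest of this subsection we take $\ell$ as the unit of length and write positions as $(y_1,y_2)$. In each block, the energies of $X$ and $Y$ and their distances from the identity map have uniformly bounded moments. Except with probability $Ce^{-ck}$, they are determined by the data within distance $k$. Sums of such quantities over blocks therefore obey a weak law of large numbers, uniformly in $\epsilon$ and $f$.

Let $m$ be a power of two, and tile the plane by $m\times m$ squares. Let $U^m$ equal $X_1$ on their boundaries and minimize the energy inside each, taking values within the range of its boundary values. Let $\alpha_m$ be its mean energy per unit area. Define $\alpha_m^*$ in the same way from $Y_2$ and $\En^*$. Both are bounded above and nonincreasing in $m$.

On a rectangle much larger than $m$, the function $U^m$ is close to $y_1$. After truncation and rescaling it is a trial potential for $G(Q)$. In the same way, the dual minimizer at a scale $N$ gives a trial current. Hence, with probability tending to one as the size of $Q$ grows relative to $m$ and $N$,
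\begin{equation}
1/\alpha_N^*-o(1)\le G(Q)L_1/L_2\le\alpha_m+o(1).
\label{eq:sandwich}
\end{equation}
In particular, $\alpha_m\ge c$.

To close the gap in Eq.~\eqref{eq:sandwich}, we adapt the subadditive method of Armstrong and Smart \cite{armstrong}. We claim that, along any sequence of networks and scales with $N/m\to\infty$ and $\alpha_m-\alpha_N\to0$,
\begin{equation}
\alpha_N^*\le1/\alpha_m+o(1).
\label{eq:plateau}
\end{equation}
Write $\alpha=\alpha_m$, and work in $[0,N]^2$. Errors $o(\cdot)$ are understood in probability. Let $\theta=g\nabla U^N$, and let $v$ be its stream function on the faces, so that $\En^*(v)\le\En(U^N)$. Since $U^N$ is harmonic and agrees with $U^m$ on the boundary,
\[
\Ex\,\En(U^N-U^m)=(\alpha_m-\alpha_N)N^2=o(N^2).
\]
Consider any rectangle whose coordinates are fixed multiples of $N$, and let $\Omega$ be its area. By the law of large numbers, the sums over this rectangle satisfy
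\begin{equation}
\begin{gathered}
\En(U^N),\ \ \textstyle\sum\theta\,\nabla U^m=\alpha\Omega+o(N^2),\\
\textstyle\sum\theta\,\nabla X_2=o(N^2).
\end{gathered}
\label{eq:lln}
\end{equation}
The last relation holds because $\sum g\nabla U^m\nabla X_2$ has mean zero, by reflection symmetry. The energies of $X$, $Y$, and $U^m$ in the rectangle are at most $C\Omega+o(N^2)$. These functions are everywhere within $o(N)$ of the corresponding coordinates.

Fix a small $\delta$, and consider points at least $10\delta N$ from the boundary. We first show that $v$ varies by at most $C\delta N$ over $B(z,2\delta N)$. The current has no cycles, so it is a superposition of paths from boundary to boundary. The variation of $v$ is at most the current carried by the paths that enter the square. Let $\psi$ equal one on $B(z,3\delta N)$, vanish outside $B(z,4\delta N)$, and have slope of order $1/(\delta N)$. Along each of these paths $\psi(X)$ changes by one. Their total current is thus at most $\sum|\theta||\nabla\psi(X)|$, which is at most $C\delta N$ by the Cauchy--Schwarz inequality.

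Next, let $z'$ lie vertically above $z$. Let $\phi$ be $U^m$ truncated to the interval $[z_1,z_1+\delta N]$. Let $\chi$ be the function of $Y_2$ that equals one on $[z_2,z_2']$ and falls linearly to zero over a distance $\delta N$ on either side. The circulation of $\nabla\phi$ around each face is zero, so $\sum\nabla(v\chi)\nabla\phi=0$, where each bond is paired with its rotated dual. The product rule gives
\begin{equation}
\sum\bar\chi\,\theta\,\nabla\phi=-\sum\bar v\,\nabla\chi\,\nabla\phi ,
\label{eq:stokes}
\end{equation}
where a bar denotes the average over the two faces of a bond.

By Eq.~\eqref{eq:lln} and the Cauchy--Schwarz inequality, the left side is $\alpha\,\delta N(z_2'-z_2)+O(\delta^2N^2)$. The terms on the right lie in two squares of size $O(\delta N)$, near $z$ and $z'$. In these squares $\sum\nabla\chi\nabla\phi$ equals $\delta N$ and $-\delta N$, respectively. Indeed, the same summation by parts allows $\chi$ to be replaced by a step across a horizontal line. In each square $\sum|\nabla\chi||\nabla\phi|\le C\delta N$, and $v$ varies by at most $C\delta N$. We conclude that
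\[
v(z')-v(z)=\alpha(z_2'-z_2)+O(\delta N).
\]
Exchanging the axes, with $X_2$ in place of $U^m$, gives $v(z')-v(z)=O(\delta N)$ for two points at the same height. We apply both relations to a finite grid of points and add a constant to $v$. Then $|v/\alpha-y_2|\le C\delta N$ at all points under consideration, with probability tending to one.

Now let $\psi(y)$ be the distance from $y$ to the complement of the square $[11\delta N,N-11\delta N]^2$. Take the median of the three functions $v/\alpha$ and $Y_2\pm\psi(Y)$. It equals $Y_2$ near the boundary of $[0,N]^2$, and equals $v/\alpha$ outside a boundary layer of width $C\delta N$. Its energy is at most $(1/\alpha+C\delta+o(1))N^2$. The minimal dual energy is always bounded by that of $Y_2$, whose ratio to $N^2$ is uniformly integrable. Taking expectations and letting $\delta\to0$ proves Eq.~\eqref{eq:plateau}.

Given $\kappa$, there are therefore $\kappa'>0$ and a power of two $H$ such that $\alpha_m-\alpha_{Hm}\le\kappa'$ implies $\alpha^*_{Hm}\le1/\alpha_m+\kappa$. Since $\alpha_m$ is bounded and monotone, this condition holds for some $m=H^i$ with $i\le C/\kappa'$. The two sides of Eq.~\eqref{eq:sandwich} then differ by $O(\kappa)$, at scales bounded in terms of $\kappa$ alone. Letting $Q$ grow at fixed $\epsilon$ shows that $\sigma_e$ lies between them. This proves Eq.~\eqref{eq:averaging} and the bounds on $\sigma_e$.

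\subsection{Replacing the strong bonds by superconductors}
\label{sec:truncation}

We return to Eq.~\eqref{eq:profile}, with $\tau>16/9$. Call a bond \emph{strong} if $x_e\le-K\epsilon$, and \emph{weak} if $-K\epsilon<x_e<\epsilon$. Let $G_K=1/R_K$ be the conductance after all strong bonds have been made superconducting. Clearly $G\le G_K$. For an integer $M\ge20$, set
\[
Q=[0,M\xi]^2,\quad Q'=[5\xi,(M-5)\xi]\times[-5\xi,(M+5)\xi].
\]
We prove the following converse.

\emph{For every $M$ and $\kappa>0$ there is a $K$ such that, for all small $\epsilon$, with probability at least $1-\kappa$,}
\begin{equation}
R(Q')\le(1+\kappa)R_K(Q)+\kappa .
\label{eq:truncation}
\end{equation}

We may assume that $R_K=R_K(Q)$ is finite. By (P4), we may also assume that no cluster of strong bonds that meets $Q$ has diameter above $\xi$. Let $\theta$ be the unit current of the truncated network. It can be represented by a random path from left to right that uses each weak bond $e$ with probability $|\theta_e|$.

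Follow this path. Each time it meets a strong cluster of the whole lattice, replace the part up to its last visit to that cluster by the corresponding path in the minimal spanning tree of the cluster. We obtain a simple path $\gamma$ with the same endpoints. It stays within $\xi$ of $Q$ and uses no new weak bonds.

Let $e$ be a strong bond of $\gamma$. Bonds with labels below $x_e$ cannot join the two parts of $\gamma\setminus e$, since this would contradict the minimality of the tree. If $e$ lies in $Q'$, it therefore has four alternating arms to distance $\xi$. The two open arms run along $\gamma$, and the two dual arms have labels at least $x_e$.

We now reroute $\gamma$ along circuits of low resistance. Fix $a\in(16/9,\tau)$, a small $\eta$, and a large integer $b$. Set
\[
\rho_k=\xi b^{-k},\qquad w_k=w(\rho_k),\qquad \bar r_k=(\epsilon/w_k)^\tau .
\]
The $w_k$ increase geometrically, and $\bar r_k\le Cb^{-k\tau(3/4-\eta)}$. Let $n$ be the last index for which $\rho_{n+1}$ exceeds a fixed large constant. For $k\le n$, a $k$-\emph{cell} is a square of the grid of spacing $\rho_{k+1}$; bonds are assigned to cells by their midpoints. A $k$-cell with center $z$ is \emph{good} if it has both of the following properties.

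(G1) $B(z,\rho_k)\setminus B(z,4\rho_{k+1})$ contains a circuit around $z$ with labels at most $-w_k/D$ and with $\sum_e(w_k/|x_e|)^a\le T$.

(G2) $B(z,3\rho_k)\setminus B(z,\rho_k)$ contains a dual circuit around $z$ with labels at least $-Dw_k$, of which at most $T$ are below $\epsilon$.

The cell is \emph{exposed} if it is not good and the annulus with radii $4\rho_{k+1}$ and $\rho_k/2$ has two disjoint arms with labels below $\epsilon$. If that annulus has no circuit with labels below $\epsilon$, an exposed cell has three arms at the parameter $p$. For large $b$, this has probability at most $q/2$, where $q=b^{-2/3+2\eta}$.

The other ways of being exposed have total probability at most $q/2$, if $D$ and then $T$ are large and $k$ is so large that $w_k\ge D\epsilon$. Indeed, by (P4) the circuit is then unlikely to need labels above $-w_k/D$, and the dual circuit is unlikely to be absent. Equation \eqref{eq:circuit}, its dual, and Markov's inequality provide the bounds by $T$. Thus a cell is exposed with probability at most $q$. For nested cells these events depend on disjoint annuli, and are independent. From here on, constants may depend on $b$, $D$, and $T$.

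We consider only cells $\Delta$ that meet $Q'$. Let $I_\Delta$ be the probability, for the given network, that $\gamma$ passes through $\Delta$. Suppose that $\Delta$ is a good $k$-cell and that $Dw_k<K\epsilon$. A path through $\Delta$ crosses the dual circuit in (G2) at one of at most $T$ weak bonds. Hence
\[
\bar r_kI_\Delta^2\le T\sum_e\frac{\bar r_k}{r_e}\,r_e\theta_e^2 ,
\]
where the sum is over the bonds of $B(z,3\rho_k)$ with $-Dw_k\le x_e<\epsilon$. For each $k$, a bond occurs for boundedly many cells. By Eq.~\eqref{eq:profile}, the ratios $\bar r_k/r_e$ for the values of $k$ at which it occurs have a bounded sum. Therefore
\begin{equation}
\sum_{k:\,Dw_k<K\epsilon}\ \sum_{\text{good $k$-cells}}\bar r_kI_\Delta^2\le CR_K .
\label{eq:budget}
\end{equation}

Choose integers $H$, $N$, and $k_0$, to be specified below, and let $k_i=H^ik_0$. Take $K$ so large that $Dw_{k_N}<K\epsilon$ for all small $\epsilon$. One of the $N$ ranges $[k_i,k_{i+1})$ contributes at most $CR_K/N$ to Eq.~\eqref{eq:budget}. Denote it by $[k_*,Hk_*)$. \emph{Select} each good cell with index in $[k_*,n]$ that is not contained in a larger good cell with index in this interval. Let $\Gamma_\Delta$ be its circuit from (G1).

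Go through the selected cells visited by $\gamma$, in any order. If the current path meets $\Gamma_\Delta$, replace the part between its first and last visits by an arc of $\Gamma_\Delta$. The endpoints lie outside the circuit, so this removes all bonds of the path inside $\Delta$. The final path consists of arcs of these circuits and of bonds of $\gamma$ that lie in no selected cell. It contains a simple left-right crossing $\gamma'$ of $Q'$.

By Thomson's principle, $R(Q')\le\sum_er_eP_e^2$, where $P_e$ is the probability that $\gamma'$ uses $e$. The triangle inequality gives
\begin{equation}
\sqrt{R(Q')}\le\sqrt{R_K}+\sqrt{\Sigma_1}+\sqrt{\Sigma_2}.
\label{eq:triangle}
\end{equation}
Here $\Sigma_1$ is the total resistance of the strong bonds of $Q'$ that are used by some $\gamma$ and lie in no selected cell, and
\[
\Sigma_2=\sum_er_e\Big(\sum_{\Delta\text{ selected}:\ e\in\Gamma_\Delta}I_\Delta\Big)^2 .
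\]

For a bond $e$ on the circuit of a $k$-cell, $r_e\le C_0\bar r_k(w_k/|x_e|)^\tau$ and $w_k\le D|x_e|$. The numbers $(w_k/|x_e|)^{\tau-a}$ thus have a bounded sum over all cells with $e\in\Gamma_\Delta$. Using them as weights in the Cauchy--Schwarz inequality, and then using (G1), we find
\[
\Sigma_2\le C\sum_{\Delta\text{ selected}}\bar r_{k(\Delta)}I_\Delta^2 .
\]
The cells with $k<Hk_*$ contribute at most $CR_K/N$. For the others we use $I_\Delta\le1$. If such a $k$-cell has $I_\Delta>0$, the cells that contain it with indices $k_*,\dots,k-1$ are all exposed. For each possible value of $k_*$, the expected contribution is therefore at most
\begin{equation}
CM^2\sum_{k\ge Hk_*}b^{2k}\,\bar r_k\,q^{k-k_*}.
\label{eq:tail}
\end{equation}

The same expression bounds the expectation of $\Sigma_1$. Consider a bond counted there, with $w_k\le|x_e|<w_{k+1}$, or with $k=n$ and $|x_e|\ge w_n$. We have $k\ge k_N\ge Hk_*$, and $r_e\le C_0\bar r_k$. The bond has four arms to distance $\rho_{k+1}$, and the cells that contain it with indices $k_*,\dots,k$ are exposed. These events are independent. By (P3) their joint probability, including that of the label, is at most $C\rho_{k+1}^{-2}q^{k-k_*}$. For $k=n$ this bound needs no arms, because $\rho_{n+1}$ is bounded. Summing over the $CM^2\xi^2$ bonds gives Eq.~\eqref{eq:tail}.

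Since $3\tau/4+2/3>2$, we have $b^{2k}\bar r_kq^k\le Cb^{-\beta k}$ for some $\beta>0$, if $\eta$ is small. Choose $H\ge2$ with $\beta H\ge2$. Then Eq.~\eqref{eq:tail} is at most $CM^2b^{-k_*}$, and its sum over the possible values of $k_*$ is at most $CM^2b^{-k_0}$. We now take $N$ large, then $k_0$, and then $K$. Equation \eqref{eq:triangle} and Markov's inequality give Eq.~\eqref{eq:truncation}.

\subsection{The truncated network at the threshold}
\label{sec:limit}

Next we show the following.

\emph{For fixed $M$ and $K\ge1$, the conductance $G_K(Q)$ converges in law in $[0,\infty]$ as $\epsilon\to0$. The limit depends on the model only through $\tau$.}

The argument follows the construction of near-critical percolation by Garban, Pete, and Schramm \cite{gps2}. We generate the network in three independent steps. First, sample a critical configuration $\omega$. Second, \emph{mark} each bond with probability $2K\epsilon$. Third, give the marked bonds labels uniform in $(-K\epsilon,K\epsilon)$. An unmarked bond is superconducting if it is open in $\omega$, and insulating otherwise.

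For a set $I$ of marked bonds, let $\Psi(I)=1$ if $Q$ is crossed when the bonds of $I$ are open and the other marked bonds are closed. Otherwise let $\Psi(I)=0$. By Duffin's formula \cite{duffin},
\begin{equation}
G_K=\min\Big\{\sum_eg_el_e^2:\ \sum_{e\in I}l_e\ge1\text{ if }\Psi(I)=1\Big\},
\end{equation}
where the $l_e$ are nonnegative lengths on the marked bonds. Call a marked bond \emph{essential} if $\Psi$ depends on it. For fixed $\Psi$, $G_K$ is a continuous function of the conductances of the essential bonds. These are independent of $\Psi$ and converge in law, by Eq.~\eqref{eq:profile}. It remains to show that $\Psi$, as a Boolean function of its essential variables up to relabeling, converges in law. We use four small numbers $h_0\gg h_1\gg h_2\gg h_3$, chosen in this order.

An essential bond is pivotal for some $I$, so it has four arms to the sides of $Q$ in the sense of (P3). Let $s\le s'$ be its distances to the two nearest sides. It has four arms to distance $s$ and three arms from $s$ to $s'$. The expected number of essential bonds within $h_0\xi$ of the boundary is thus at most
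\[
C\epsilon\sum_{s\le h_0\xi}\ \sum_{s\le s'\le M\xi}\pi_4(s)\pi_3(s,s')\le Ch_0^{1/3}.
\]
Away from the boundary, the expected number of pairs of essential bonds within $3h_1\xi$ of each other is at most
\[
C\epsilon^2\xi^2\sum_{s\le3h_1\xi}s\,\pi_4(s)^2\pi_4(s,h_0\xi)\le C(h_0)\,h_1^{1/2}.
\]
Outside an event of small probability, there are no such bonds or pairs.

The pivotality of an essential bond is unchanged if the inessential marked bonds are returned to their states in $\omega$. Every essential bond is therefore $h_1$-important in $\omega$. Let $\mathcal P$ be the set of marked $h_1$-important bonds of $Q$ at distance at least $h_0\xi$ from its boundary. We may regard $\Psi$ as a function of the bonds of $\mathcal P$, with all other bonds as in $\omega$.

The marks are independent of $\omega$, and $\epsilon/w(\xi)\to1$. By (P1), the rescaled set $\mathcal P$ converges jointly with $\omega$ to a Poisson process, whose intensity is $2K$ times the limiting measure. Estimates like the two above show that, except with small probability, the bonds of $\mathcal P$ are more than $3h_2\xi$ apart. A first-moment bound shows that the limit points avoid any given grid line.

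For $e\in\mathcal P$, let $\Delta(e)$ be the square of side $3h_3\xi$ concentric with the $h_3\xi$-grid square that contains $e$. Define $\Psi'$ like $\Psi$, but open or close all of $\Delta(e)$ in place of $e$. We pass from $\Psi$ to $\Psi'$ one square at a time. Suppose that opening $\Delta(e)$ creates a crossing that opening $e$ does not. Then an open arm leads from $\Delta(e)$ to distance $h_2\xi$ without being connected to $e$ within that distance. Together with the two open arms of $e$, this gives three distinct open clusters, and hence six alternating arms in $\omega$. Closing $\Delta(e)$ is the dual case. By (P2), the probability of six such arms around any grid square is at most $Ch_3^{-2}(h_3/h_2)^{2+c}$. Thus $\Psi=\Psi'$ except with small probability.

Finally, $\Psi'$ is determined by the positions of the squares $\Delta(e)$, and by the open connections among them and the sides of $Q$ in the complement of the squares. These converge in law by (P1). The law of $\Psi$ is arbitrarily close in total variation to laws that converge, so it converges as well.

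\subsection{The amplitude}
\label{sec:amplitude}

We can now prove Eq.~\eqref{eq:main}. Let $\kappa$ be small. By Eq.~\eqref{eq:averaging}, we can fix $M$ so that both $G(Q)$ and $G(Q')$ are within $\kappa$ of $\sigma_e$, with probability at least $1-\kappa$, for all small $\epsilon$. Choose $K$ so that Eq.~\eqref{eq:truncation} holds. Since $G(Q)\le G_K(Q)$ and $c\le\sigma_e\le C$,
\begin{equation}
\Prob\big(|G_K(Q)-\sigma_e|>C\kappa\big)\le2\kappa .
\end{equation}
The law of $G_K(Q)$ has a limit, which is the same for all the models. Any two limit points of $\sigma_e$ as $\epsilon\to0$, for one model or for two different ones, thus differ by $O(\kappa)$. As $\kappa$ is arbitrary, they coincide. This proves Eq.~\eqref{eq:main} with $A(\tau)>0$, and Sec.~\ref{sec:upper} completes Eq.~\eqref{eq:bounds}.

To compare different exponents, take $\epsilon=\tau\delta$ in the precipitation model. The conductances are then $f_\tau(x_e/\delta)$, with
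\[
f_\tau(\lambda)=(1-\lambda/\tau)_+^\tau .
\]
This function increases with $\tau$ to the limit $e^{-\lambda}$. By Rayleigh's monotonicity law, $A(\tau)$ is nondecreasing.

It remains to let $\tau\to\infty$. For $\tau\ge4$ we have $f_4\le f_\tau\le e^{-\lambda}$. Equation \eqref{eq:class} therefore holds uniformly in $\tau$, with $\delta$ in the role of $\epsilon$, and so does Eq.~\eqref{eq:averaging}. Fix $\kappa$, and fix $M$ accordingly. Consider the network with conductances $e^{-\lambda}$ for $|\lambda|<K$, infinity for $\lambda\le-K$, and zero for $\lambda\ge K$. It is self-dual. Its resistance across $Q$, with one column added, is thus at most one with probability at least $1/2$.

Construct the paths $\gamma$ for this network as in Sec.~\ref{sec:truncation}, and use them without rerouting as a trial current for $f_\tau$ in $Q'$. The strong bonds on these paths have four arms, and their true resistances are at most $1/f_4\le C|\lambda|^{-4}$. Their expected total resistance is at most
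\[
CM^2\sum_{k:\,w_{k+1}\ge K\delta}b^{2k}(\delta/w_k)^4 ,
\]
which tends to zero as $K\to\infty$, by (P2). For fixed $K$ and large $\tau$, we have $f_\tau\ge(1-\kappa)e^{-\lambda}$ on $[-K,K]$. Hence $G(Q')\ge1-O(\kappa)$ with probability at least $1/3$. Equation \eqref{eq:averaging} gives $A(\tau)\ge1-O(\kappa)$ for large $\tau$, so $A(\tau)\to1$.

\section{Discussion}
\label{sec:discussion}

Equation \eqref{eq:intro} shows that the lower bound of Berg and Sahimi \cite{berg} is attained for $\tau>16/9$. In this range it confirms the exponent of Refs.~\cite{straley,machta,stenull}, and rules out the value $t+\tau-1$ of Kogut and Straley \cite{kogut} if $t>1$. For fluid flow the exponent is exactly 2, close to the numerical estimate 2.05. Berg and Sahimi also argued that $g_s^\tau$ has the same exponent as the static model with masses uniform in $[0,p_c]$. The critical conductances of these two models are asymptotically equal, so Eq.~\eqref{eq:main} shows that the ratio of their conductivities tends to one.

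Critical path analysis \cite{ambegaokar} estimates the conductivity by $g_c$. Its prefactor was studied by Ty\v{c} and Halperin \cite{tyc} and by Le Doussal \cite{doussal}, and in two dimensions the estimate is exact for self-dual distributions \cite{dykhne}. The present distributions are not self-dual. For them the estimate is too large by the fixed factor $1/A(\tau)$, however close $p$ is to $p_c$. For $\tau=2$ this factor is at least $\pi^2/4\simeq2.47$.

In the notation of Sec.~\ref{sec:upper}, the effective-medium approximation \cite{kirkpatrick} is the equation $\Phi(\sigma_e)=1/2$. Its amplitude is the right side of Eq.~\eqref{eq:bounds}, and thus bounds the true amplitude from above. For earlier bounds on the conductivity of the square lattice, see Refs.~\cite{hammersley,bruno}.

The closest mathematical result known to us is that of Yao \cite{yao}, who used the near-critical limit to obtain the asymptotic time constant of first-passage percolation. The counting in Sec.~\ref{sec:circuits} is a multiscale version of the familiar three-arm estimate for the length of the lowest crossing. For equal resistances at $p_c$ on the triangular lattice, the scaling limit of the resistance was obtained in Ref.~\cite{dankovic}. That limit is not needed here. In our regime the resistance comes from a finite random number of narrow bonds in each correlation area.

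The result has several limits. It depends, through (P1) and (P2), on the recent preprint \cite{openai} and on the square-lattice form of the theorem of Ref.~\cite{gps1}. Only Eq.~\eqref{eq:upper} is independent of these inputs. The number $16/9$ is the ratio of the dimension $4/3$ of the lowest crossing to the dimension $3/4$ of the pivotal bonds. We expect Eq.~\eqref{eq:main} to hold for all $\tau>t$, but have not proved it for $t<\tau\le16/9$. For $\tau=1$, Eq.~\eqref{eq:upper} shows that the limit in Eq.~\eqref{eq:intro} is zero, and we do not determine the exponent. We have also not found a closed form for $A(\tau)$.

\section{Summary}
\label{sec:summary}

We studied the conductivity of the precipitation model $g_s^\tau$ and of the static models $g_r^\tau$ on the square lattice. For $\tau>16/9$, which includes fluid flow, we showed that $\sigma_e\sim A(\tau)g_c$ as $p\downarrow p_c$. For the precipitation model this replaces the bound $t_s\ge\max(t,\tau)$ by the asymptotic formula $\sigma_e^s\sim A(\tau)(p-p_c)^\tau$.

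The exponent in this regime is non-universal, but at fixed $\tau$ the amplitude is the same for all the mass distributions considered. It is positive and nondecreasing in $\tau$, and is bounded above by the effective-medium amplitude. It tends to the critical-path value one as $\tau\to\infty$.

\end{document}
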